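\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\eps{\varepsilon}
\newcommand\bW{\mathbf W}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\lx{\langle x\rangle}
\newcommand\Pin{P^{\rm in}}
\newcommand\Pout{P^{\rm out}}
\newcommand\no{n_{\rm o}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
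\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Hopf bifurcation and nonlinear exchange of stability for viscous shocks in multidimensional gas- and magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spectral Hopf crossing for a planar viscous shock in a periodic channel produces a smooth branch of time-periodic shocks. The result holds in every dimension, for Lax, overcompressive and undercompressive waves, and for hyperbolic--parabolic systems that include the compressible Navier--Stokes and resistive MHD equations in Eulerian coordinates. This removes the restriction to one dimension and Lagrangian coordinates in a theorem of Texier and Zumbrun. At a simple first loss of stability of a Lax or undercompressive shock, we prove further that the bifurcating waves are nonlinearly orbitally stable in the supercritical case and unstable in the subcritical case. More generally, a spectrally stable time-periodic shock of any amplitude is stable under all small $H^s$ perturbations, with no localization assumed. The stability proof uses a local decay estimate and an interaction functional in place of Green function bounds.
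\end{abstract}

\tableofcontents

\section{Introduction}

A shock or detonation front that loses stability often begins to pulsate, or develops a cellular pattern. The natural explanation is a Hopf bifurcation. Two features keep the standard theorems from applying: the essential spectrum of the linearized operator touches the imaginary axis, and physical viscosity does not smooth the density.

For artificial viscosity the theory is well developed. Bifurcation was proved by Texier and Zumbrun \cite{TZ1} and by Sandstede and Scheel \cite{SS}. The latter paper also proves exchange of spectral stability and outlines the undercompressive case. Monteiro \cite{Mo} treated steady transverse bifurcation. Beck, Sandstede and Zumbrun \cite{BSZ} proved nonlinear stability of spectrally stable time-periodic shocks of $u_t+f(u)_x=u_{xx}$, for perturbations with $(1+x^2)^{3/4}v_0$ small in $H^3$.

For physical viscosity, Texier and Zumbrun \cite{TZ2} proved Hopf bifurcation of Lax and overcompressive shocks in one dimension, and later of detonations \cite{TZ3}. Their argument needs the hyperbolic equations to be linear, which forces Lagrangian coordinates. They asked whether the restriction to one dimension can be removed, and whether the bifurcating waves are stable when the bifurcation is supercritical. Pogan, Yao and Zumbrun \cite{PYZ} extended the method to thermoviscoelasticity in a channel, and explained why it fails there for gas dynamics and magnetohydrodynamics (MHD). Barker, Monteiro and Zumbrun \cite{BMZ} found numerically that slow MHD shocks in a channel do undergo a transverse spectral crossing, and posed the corresponding nonlinear bifurcation as an open problem.

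In this paper we answer both questions of \cite{TZ2}, for a class of systems containing multidimensional gas dynamics and MHD.

\subsection{Equations and assumptions}

Let $\Omega=\R\times\T^{d-1}$, $d\ge1$, with coordinates $(x,y)$ and $\partial_1=\partial_x$. We consider conservation laws
\begin{equation}\label{cons}
U_t+\sum_j\partial_jF^j(\eps,U)=\sum_{j,k}\partial_j\big(\mathsf B^{jk}(\eps,U)\partial_kU\big),\qquad U\in\R^n,
\end{equation}
with $C^\infty$ coefficients and the following structure.

\begin{itemize}
\item[(A1)] A smooth change of variables $U\mapsto W=(W_1,W_2)$ turns \eqref{cons} into
\begin{equation}\label{sys}
W_t=\cF(\eps,W):=-\sum_jA^j\partial_jW+\sum_{j,k}B^{jk}\partial_j\partial_kW+\binom{0}{g(\nabla W,\nabla W)},
\end{equation}
where $B^{jk}=\diag(0,b^{jk})$, $g$ is bilinear, and $A^j,b^{jk},g$ depend smoothly on $(\eps,W)$.
\item[(A2)] There is a smooth symmetric positive definite $A^0(\eps,W)=\diag(A^0_{11},A^0_{22})$ such that the $A^0_{11}A^j_{11}$ are symmetric and $\Re\sum\xi_j\xi_kA^0_{22}b^{jk}>0$ for $\xi\in\R^d\setminus\{0\}$.
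\end{itemize}

Fix a smooth nondecreasing $\chi_+(x)$, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$, and set $\chi_-=1-\chi_+$. For a pair of constants $c=c_\pm$ write $Ec=\chi_-c_-+\chi_+c_+$. Let $H^s_\eta$ have norm $\|e^{\eta\lx}v\|_{H^s(\Omega)}$, where $\lx=(1+x^2)^{1/2}$, and let $H^\infty_\eta=\bigcap_sH^s_\eta$. The symbol $\|\cdot\|$ is the spatial $L^2$ norm, and $\kappa$ denotes small positive constants.

Let $\bar W^\eps(x)$ be standing planar shock solutions with end states $W^\eps_-\ne W^\eps_+$. We assume the following for $\eps$ near $0$.
\begin{itemize}
\item[(A3)] Near the end states, $A^0_{11}A^j_{12}=(A^0_{22}A^j_{21})^T$.
\item[(H1)] $A^0_{11}A^1_{11}$ is definite on the closure of the range of the profile.
\item[(H2)] Near the end states, the eigenvalues of $A^1$ are real, nonzero, semisimple and of constant multiplicity.
\item[(H3)] Near the end states, the eigenvalues of $-i\sum\xi_jA^j-\sum\xi_j\xi_kB^{jk}$, $\xi\in\R^d$, have real part at most $-\kappa|\xi|^2/(1+|\xi|^2)$.
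\item[(H4)] $W^\eps_\pm$ and $\bar W^\eps-EW^\eps_\pm\in H^\infty_\nu$ depend smoothly on $\eps$, for some $\nu>0$.
\end{itemize}
No equation is required to be linear, and no condition is placed on the shock strength. Section \ref{s:app} discusses these hypotheses for gas dynamics and MHD.

\begin{rem}\label{r:L}
All results remain true if (A3) and (H1) are replaced by the Lagrangian structure of \cite{TZ2}:
\begin{itemize}
\item[(L)] $d=1$, the blocks $A^1_{11},A^1_{12}$ do not depend on $W$, and the eigenvalues of $A^1_{11}$ are real, nonzero, semisimple and of constant multiplicity.
\end{itemize}
See Appendix \ref{s:L}. Thus we cover every system and wave of \cite{TZ2} with $C^\infty$ coefficients.
\end{rem}

\subsection{Spectral criteria}

Let $L_\eps$ be the linearization of $\cF(\eps,\cdot)$ at $\bar W^\eps$. Eigenfunctions are taken in $H^\infty(\Omega)$. Let $\cO_\pm$ be the sum of the eigenspaces of $A^1(0,W^0_\pm)$ for the \emph{outgoing} eigenvalues $a$, those with $\pm a>0$. Set $\cO=\cO_-\times\cO_+$ and $\no=\dim\cO$. The shock is of Lax, overcompressive or undercompressive type according as $\no$ is equal to, less than or greater than $n-1$. A function is \emph{outgoing} if it belongs to $H^\infty+E\cO$.

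\begin{itemize}
\item[(D1)] $\cK:=\ker L_0$ consists of functions of $x$ alone, and its dimension $\ell$ equals $1$ or $n-\no$. If $v$ is outgoing and $L_0v\in\cK$, then $v\in\cK$.
\item[(D2)] $L_\eps$ has a semisimple eigenvalue $\gamma(\eps)+i\tau(\eps)$ of constant finite multiplicity $p$, which depends smoothly on $\eps$ together with a basis of eigenfunctions. Moreover $\gamma(0)=0$, $\gamma'(0)>0$, $\omega_0:=\tau(0)>0$, and $im\omega_0$ is not an eigenvalue of $L_0$ for any integer $m\ge2$.
\item[(D3)] $L_0$ has no eigenvalue in $\Re\lambda\ge0$ other than $0$ and $\pm i\omega_0$.
\end{itemize}

\begin{rem}
The Evans function criterion of \cite{TZ2} implies (D1)--(D3) with $p=1$. For (D1), recall \cite{ZS,MaZ1} that a zero of order exactly $n-\no$ at $\lambda=0$ means two things: $\ell=n-\no$, and the outgoing eigenvectors together with the masses of a basis of $\cK$ form a basis of $\R^n$, in conservative variables. If $L_0v\in\cK$ with $v$ outgoing, integration in $x$ then shows that $v(\pm\infty)=0$ and $L_0v=0$.
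\end{rem}

\begin{defi}
Let $\theta\in\T=\R/2\pi\Z$ and $\cX_\eta=\bigcap_sC^1(\T;H^s_\eta)$. A function $\bW(\theta,x,y)$ is \emph{admissible}, with rate $\nu>0$ and end states $\bW_\pm$, if $\bW-E\bW_\pm\in\cX_\nu$ and (A1)--(A3), (H1)--(H3) hold with $\bW$ as the profile. It is a \emph{periodic shock} of frequency $\omega>0$ and speed $\sigma$ if, moreover, $\bW(\omega t,x-\sigma t,y)$ solves \eqref{sys}. The speed is always absorbed into $A^1$ when we refer to the hypotheses or to linearized operators.
\end{defi}

For admissible $\bW$ let $L=d\cF(\bW)$ and $\cL=\omega\partial_\theta-L$. For a periodic shock, let $\cK_\bW\subset\ker\cL$ be the span of $\partial_\theta\bW,\partial_1\bW,\dots,\partial_d\bW$. We call $\bW$ \emph{spectrally stable} if the following hold, with $\cO$ defined by $\bW_\pm$.
\begin{itemize}
\item[(S1)] $\lambda+\cL$ is injective on $\bigcap_sL^2(\T;H^s)$ for $\Re\lambda\ge0$, $\lambda\notin i\omega\Z$.
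\item[(S2)] If $v\in\bigcap_sL^2(\T;H^s)+E\cO$ and $\cL v\in\cK_\bW$, then $v\in\cK_\bW$.
\end{itemize}
As in \cite{BSZ}, these say that all neutral or unstable Floquet modes come from translations.

\subsection{Results}

\begin{theo}[Bifurcation]\label{t:hopf}
Assume (A1)--(A3), (H1)--(H4), (D1), and (D2) with $p=1$, and let $L_0\phi=i\omega_0\phi$, $\phi\neq0$. For small $\eta>0$ there is a $C^\infty$ map
\[
(r,\alpha)\mapsto(\eps,\omega,\sigma,c,v)\in\R^3\times\cO\times\cX_\eta,
\]
defined near $0\in\R\times\cK$ and equal there to $(0,\omega_0,0,0,0)$ at the origin, such that
\begin{equation}\label{ansatz}
\bW=\bar W^\eps+Ec+v
\end{equation}
is a periodic shock of \eqref{sys} with frequency $\omega$ and speed $\sigma$. It has the following properties.
\begin{itemize}
\item[(i)] $v=\alpha+r\Re(e^{i\theta}\phi)+O(r^2+|\alpha|^2)$, and $\eps,\omega,\sigma,c$ are even in $r$.
\item[(ii)] If $\ell=n-\no$, then $c=0$ and $\sigma=0$: the end states and speed are those of $\bar W^\eps$.
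\item[(iii)] For some $s_1$, every $\theta$-dependent periodic shock \eqref{ansatz} with $c\in\cO$, $v\in\cX_\eta$, and $|\eps|+|\omega-\omega_0|+|\sigma|+|c|+\|v\|_{C^1(\T;H^{s_1}_\eta)}$ small is a time translate of a member of this family. If $\ell=1$, it is a space and time translate of a member with $\alpha=0$.
\end{itemize}
\end{theo}

Multiple eigenvalues forced by symmetry, as in $O(2)$ Hopf bifurcation, are treated in Corollary \ref{c:sym}. Steady transverse bifurcation is treated in Corollary \ref{c:steady}. The next theorem applies to periodic shocks of any amplitude.

\begin{theo}[Spectral stability implies nonlinear stability]\label{t:stab}
Let $\bW$ be a spectrally stable periodic shock, in the frame where $\sigma=0$, and let $s\ge d/2+7$ be an integer. If $\|v_0\|_{H^s}$ is small, the solution $W$ of \eqref{sys} with data $\bW(0)+v_0$ is global. There are $C^1$ phases $\psi=(\psi_0,\tilde\psi)(t)\in\R\times\R^d$, with $\psi(0)=0$, such that
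\begin{equation}\label{vdef}
v(t):=W\big(t+\psi_0(t),\,\cdot+\tilde\psi(t)\big)-\bW(\omega t)
\end{equation}
satisfies
\[
\sup_{t\ge0}\big(\|v\|_{H^s}^2+|\dot\psi|^2\big)+\int_0^\infty\big(\|\nabla v\|^2_{H^{s-1}}+|\dot\psi|^2\big)\,dt\le C\|v_0\|_{H^s}^2 .
\]
Moreover, $\|v(t)\|_{L^\infty}+|\dot\psi(t)|\to0$ as $t\to\infty$.
\end{theo}

\begin{theo}[Exchange of stability]\label{t:exch}
In Theorem \ref{t:hopf} assume also (D3) and $\ell=1$, and write $\bW^r$, $\eps(r)$ for the branch $\alpha=0$. Suppose that the shock is of Lax type, or that $\eps''(0)\ne0$. Then, for small $r>0$:
\begin{itemize}
\item[(i)] If $\eps'(r)>0$, then $\bW^r$ is spectrally stable, so Theorem \ref{t:stab} applies.
\item[(ii)] If $\eps'(r)<0$, then $\bW^r$ is orbitally unstable. That is, for some $\delta_0>0$, there are data arbitrarily close to $\bW^r(0)$ in $H^s$ whose solutions reach $L^2$ distance $\delta_0$ from the set of all space and time translates of $\bW^r$.
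\end{itemize}
\end{theo}

\subsection{Analysis}

The method of \cite{TZ2} requires the period map to differ from its linearization by a quadratic term in a fixed Sobolev space, and this is false in Eulerian coordinates. We work instead with time-periodic functions and accept a loss of derivatives. The main point is to invert the linearized problem at \emph{all} nearby functions, with tame bounds, so that the Nash--Moser theorem applies. High frequencies are controlled by a damping estimate of the kind introduced in \cite{MaZ2}, built from a Goodman weight \cite{Go} and a Kawashima compensator \cite{SK}. Low frequencies are controlled by a far-field/core decomposition, as in \cite{PS}. A similar derivative loss was overcome by Kagei and Nishida \cite{KN} for traveling waves bifurcating from compressible Poiseuille flow. Our computation of the critical Floquet exponent adapts that of Crandall and Rabinowitz \cite{CR}.

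For stability, we use the spectral hypothesis only to bound the perturbation near the shock, in $L^2$ in time, by the waves arriving from far away. (Resolvent and Parseval arguments were used for zero-mass perturbations in \cite{KK}.) For data merely in $H^s$, the quadratic terms in the far field cannot be treated as a forcing. We show that, in the energy balance of each characteristic family, each resulting cubic term is either an exact derivative or contains two families of different speeds. Terms of the second kind are controlled by a Glimm-type functional \cite{Gl} for the energy densities, much as in bilinear virial estimates for dispersive equations \cite{PV,IT}. It follows that almost none of the outgoing energy returns to the shock, and this closes the estimate.

\subsection{Discussion and open problems}

Theorem \ref{t:stab} appears to be new even for steady shocks, which it includes. The earlier results known to us that deduce nonlinear from spectral stability for systems assume at least $L^1$ perturbations; see \cite{MaZ2} and, for undercompressive waves, \cite{YZ}. Nonintegrable perturbations have been treated by relative entropy methods for weak shocks \cite{KVW,KMV}, and for strong shocks of the barotropic equations \cite{MY}. As in \cite{KVW}, we define the shift by a feedback ODE.

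We obtain no decay rate and no limit for the phases; one expects both only for localized data. We do not treat stability of overcompressive waves, and we have not tried to minimize regularity, of which \cite{TZ2} needs less. The spectral conditions remain hypotheses, to be checked numerically as in \cite{BMZ}. It would be interesting to determine which of the symmetric branches in Corollary \ref{c:sym} satisfy (S1)--(S2), and to treat ducts with physical walls.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{s:lin} contains the linear theory. Section \ref{s:bif} proves Theorem \ref{t:hopf} and locates the critical Floquet exponent. Section \ref{s:nl} proves Theorems \ref{t:stab} and \ref{t:exch}. Section \ref{s:app} gives the applications.

\section{Linearized estimates}\label{s:lin}

In this section $\bW$ is admissible with rate $\nu$, and $\rho=e^{-\nu\lx}$, $t=\theta/\omega$. Set
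\[
Y^s_\eta=L^2(\T;H^s_\eta),\qquad X^s_\eta=\{v\in Y^s_\eta:\ \cL v\in Y^s_\eta\},
\]
the latter with the graph norm. Under (A1)--(A2), the linear and nonlinear Cauchy problems are locally well posed in Sobolev spaces \cite{Ka}. The energy computations below are justified as usual by Friedrichs mollifiers.

\subsection{Damping estimates}

Suppose that $|\bW-\bW_\pm|+|\nabla_{t,x,y}\bW|\le\Gamma\rho$ for $\pm x\ge0$. Given $V(t,x,y)$ and $\dot\psi(t)$ with $\|V-\bW\|_{W^{1,\infty}_{t,x,y}}+\|\dot\psi\|_{L^\infty}\le\delta$, put
\[
\cP=\partial_t+(1+\dot\psi_0)\Big(\sum A^j(V)\partial_j-\sum B^{jk}(V)\partial_j\partial_k\Big)-\sum_{j\ge1}\dot\psi_j\partial_j .
\]

\begin{lem}\label{l:damp}
There is $\eta_0>0$, independent of $\Gamma$, with the following property. Let $w(x)>0$ satisfy $|w'|\le\eta_0w$ and $|w''|\le\Gamma w$. Let $z$ be a finite family of $\C^n$-valued functions with
\[
\cP z=f+h,\qquad |h|+|\nabla h_1|\le\Gamma\rho\,(|z|+|\nabla z|).
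\]
If $\delta\le\delta(\Gamma)$, there is a Hermitian form $\cE(z)\sim\|wz\|_{H^1}^2$, depending on $t$ only through $V$, such that
\[
\tfrac{d}{dt}\cE+\kappa\cE\le C\big(\|wf_1\|_{H^1}^2+\|wf_2\|^2+\|wz\|^2\big).
\]
The constants may depend on $\Gamma$, but not otherwise on $w$.
\end{lem}

\begin{proof}
Let $\varsigma=\pm1$ be the sign in (H1). Put $m=w\exp(-\varsigma K\int_0^x\rho)$, with $K$ large, and $Z=mz$. Then $m\sim w$, and
\[
\cP Z+(\varsigma K\rho-w'/w)\tilde A^1Z=m(f+h)+\big(0,O_K(|Z_2|+|\nabla Z_2|)\big),
\]
where $\tilde A^1=A^1(V)+O(\delta)$ is the coefficient of $\partial_x$ in $\cP$. In this proof $\kappa$ and $C$ are independent of $\Gamma$ and $K$. We write $\cR$ for any quantity bounded by
\[
\delta'\|\nabla Z_1\|^2+C_{\Gamma,K,\delta'}\big(\|Z\|^2+\|\nabla Z_2\|^2+\|mf_1\|_{H^1}^2+\|mf_2\|^2\big),
\]
where $\delta'$ may be taken as small as we like by decreasing $\delta$.

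Pair the equation with $-\dv(A^0(V)\nabla Z)$. In the $11$ block use symmetry and (H1), and in the $22$ block use G\aa rding's inequality. After one integration by parts, the $12$ and $21$ blocks combine into a product of $\nabla Z_1$ and $\nabla^2Z_2$ whose coefficient is $O(\Gamma\rho+\delta)$, by (A3). Hence
\begin{multline}\label{fried}
\tfrac d{dt}\langle A^0\nabla Z,\nabla Z\rangle+\kappa\|\nabla^2Z_2\|^2+\kappa K\|\rho^{1/2}\nabla Z_1\|^2\\
\le C_\Gamma\|\rho^{1/2}\nabla Z_1\|^2+C\eta_0\|\nabla Z_1\|^2+\cR .
\end{multline}

Let $\hat A(\xi)$ be $\sum\xi_jA^j(\bW_\pm)$ with its $22$ block replaced by zero. Then $A^0\hat A$ is symmetric. For $\xi\ne0$, no eigenvector of $\hat A(\xi)$ has the form $(z_1,0)$, since this would give a purely imaginary eigenvalue in (H3). By the Shizuta--Kawashima lemma \cite{SK}, these two properties give a bounded family of real skew-symmetric matrices $\mathsf K(\xi)$, $|\xi|=1$, with
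\[
\Re\langle\mathsf K\hat Az,z\rangle\ge\kappa|z_1|^2-C|z_2|^2 .
\]
Let $\mathcal C_\pm$ be the Hermitian form with symbol $-i|\xi|\mathsf K(\xi/|\xi|)$. For any function $\zeta$, Plancherel's theorem gives $|\mathcal C_\pm(\zeta)|\le C\|\zeta\|\|\nabla\zeta\|$ and
\[
\tfrac d{dt}\mathcal C_\pm(\zeta)+\kappa\|\nabla\zeta_1\|^2\le C\|\nabla\zeta_2\|^2+C\|\zeta_t+\hat A(\partial)\zeta\|^2 .
\]
Taking $\zeta=\chi_\pm Z$ and summing, we get
\begin{equation}\label{comp}
\tfrac d{dt}\sum_\pm\mathcal C_\pm(\chi_\pm Z)+\kappa\|\nabla Z_1\|^2\le C\|\nabla^2Z_2\|^2+C_\Gamma\|\rho^{1/2}\nabla Z_1\|^2+\cR .
\end{equation}

Add a small multiple $\kappa_1$ of \eqref{comp} to \eqref{fried}. Choose $\eta_0\ll\kappa_1$, and then $K$ large. Finally let
\[
\cE=\langle A^0\nabla Z,\nabla Z\rangle+\kappa_1\sum_\pm\mathcal C_\pm(\chi_\pm Z)+C_1\|Z\|^2,
\]
with $C_1$ large enough for coercivity. The derivative of the last term and the terms $\cR$ are absorbed by Young's inequality and $\|\nabla Z_2\|^2\le C\|Z_2\|\|\nabla^2Z_2\|$.
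\end{proof}

Let $|\bW|_m$ be the supremum of the spatial derivatives of $\bW$ of order at most $m$. By \emph{nearby data} we mean nearby values of $\eps,\omega,\sigma,\bW_\pm$, and of $\bW-E\bW_\pm$ in $C^1(\T;H^{s_1}_\nu)$, for a fixed large $s_1$.

\begin{cor}\label{c:tame}
For $s\ge1$, $0\le\eta\le\eta_0$, $\Re\lambda\ge0$ and $v\in X^s_\eta$,
\begin{equation}\label{tame}
\sup_\theta\|v\|_{H^s_\eta}\le C_s\big(\|(\lambda+\cL)v\|_{Y^s_\eta}+(1+|\bW|_{s+4})\|v\|_{Y^0_\eta}\big),
\end{equation}
uniformly for data in a neighborhood independent of $s$. The estimate also holds for $v\in X^s_0$ whenever its right side is finite.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:damp} with $V=\bW$, $\dot\psi=0$ and $w=e^{\eta\lx}$ to the family $\partial^\beta v$, $|\beta|\le s-1$. The term $\lambda v$ adds $2\Re\lambda\,\cE\ge0$ on the left. Among the terms outside $\cP\partial^\beta v$, consider those with $|\beta|$ derivatives of $v$ in the first row, or $|\beta|+1$ in the second. Their coefficients are $O(\rho)$ and involve only first derivatives of $\bW$. We put them in $h$, with $\Gamma$ depending on $s$. By interpolation, the others contribute to $f$ at most $C_s(\|v\|_{H^{s-1}_\eta}+|\bW|_{s+4}\|v\|_{L^2_\eta})$. Interpolating once more and using periodicity gives \eqref{tame}. For the last statement, use the bounded weights $\exp(\eta N\tanh(\lx/N))$ and let $N\to\infty$.
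\end{proof}

\subsection{The limiting operators}\label{s:free}

Let $L_\pm$, $\cL_\pm$ be the operators with coefficients frozen at $\bW_\pm$. We describe the side $+$; the other is symmetric. Put $A=A^1(\bW_+)$ and $B=B^{11}(\bW_+)$. Let $a_J$, $P_J$ be the distinct eigenvalues and the eigenprojections of $A$. Let $\Pout$ and $\Pin$ be the sums of the $P_J$ over $a_J>0$ and $a_J<0$.

Expansion of (H3) at $\xi=0$ shows that $B_J=P_JBP_J$ has spectrum in $\Re\lambda>0$ on the range of $P_J$. We use an inner product on $\R^n$ for which the $P_J$ are orthogonal and $\Re B_J>0$ on these ranges. We write $f^\natural$ for the average of $f$ in $y$, and also in $\theta$ when $f$ is a function on $\T\times\Omega$.

For constant coefficients, the proof of Lemma \ref{l:damp} applies frequency by frequency, without weights or cutoffs, and the term $\|z\|^2$ is absorbed for large $|\xi|$. Combining this with (H3) for bounded $\xi$, we find that the symbol $L_+(\xi)$ satisfies
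\begin{equation}\label{symb}
|e^{tL_+(\xi)}|\le Ce^{-\kappa t},\qquad |z|+|\xi||z_2|\le C|(\lambda-L_+(\xi))z|\qquad(|\xi|\ge\xi_0,\ \Re\lambda\ge0)
\end{equation}
for any fixed $\xi_0>0$. It follows from \eqref{symb} and (H3) that $\lambda+\cL_+$ is invertible on $Y^0_0$ for $\Re\lambda\ge0$, $\lambda\notin i\omega\Z$.

For small $\lambda$, the implicit function theorem gives an analytic matrix solution
\[
M(\lambda)=-\lambda A^{-1}+\lambda^2A^{-1}BA^{-2}+O(\lambda^3)
\]
of $\lambda+AM-BM^2=0$, and then
\begin{equation}\label{factor}
\lambda+A\partial_x-B\partial_x^2=(A-BM-B\partial_x)(\partial_x-M).
\end{equation}
Let $P_J(\lambda)=P_J+O(\lambda)$ be the spectral projections of $M/\lambda$ for the eigenvalues near $-1/a_J$, and define $\Pout(\lambda)$ accordingly. On the range of $P_J(\lambda)$, the matrix $M$ is conjugate, by a map close to the identity, to $-\lambda/a_J+\lambda^2B_J/a_J^3+O(\lambda^3)$. Since $\lambda^2=-|\lambda|^2+2\lambda\Re\lambda$, we get
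\begin{equation}\label{slow}
|e^{Mx}P_J(\lambda)|\le Ce^{-\kappa|\lambda|^2|x|}\qquad(a_Jx\ge0,\ \Re\lambda\ge0).
\end{equation}
Using both sides, define
\[
E(\lambda)c=\sum_\pm\chi_\pm e^{M_\pm(\lambda)x}\Pout_\pm(\lambda)c_\pm ,\qquad c\in\cO .
\]

\begin{lem}\label{l:free}
Decrease $\eta_0$ if necessary. For $0<\eta\le\eta_0$ there is $\lambda_1>0$ such that the following hold for $|\lambda|\le\lambda_1$, $\Re\lambda\ge0$ and $(\lambda+\cL_+)v=f$.
\begin{itemize}
\item[(i)] If $v\in Y^0_\eta$, then $\|v\|_{Y^0_\eta}\le C\|f\|_{Y^0_\eta}$.
\item[(ii)] If $v\in Y^0_0$ and $f\in Y^0_\eta$, then $\chi_+v-E(\lambda)c\in Y^0_\eta$ for some $c\in\cO$, with $c=0$ if $\lambda=0$.
\item[(iii)] If $\Re\lambda>0$, $v\in Y^0_0$, and $f$ is supported in $x\ge-1$, then
\[
\|v\|_{Y^s_{-\eta}}\le C_s\big(\|f\|_{Y^s_0}+\|\Pin f^\natural\|_{L^1}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
On functions of mean zero, \eqref{symb} and (H3) show that $\cL_+$ is invertible on $Y^0_0$, with control also of $\nabla v_2$. Adding $\lambda$ and conjugating by $e^{\pm\eta\lx}$ are small perturbations. So $\lambda+\cL_+$ is invertible on the mean-zero parts of the nested spaces $Y^0_\eta\subset Y^0_0\subset Y^0_{-\eta}$. It commutes with derivatives, so (i)--(iii) hold for $v-v^\natural$.

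Now let $v$ and $f$ depend on $x$ alone. The matrix $A-i\xi B$ is invertible at $\xi=0$ by (H2), and at $\xi\neq0$ by (H3). Its inverse is bounded at infinity because $A_{11}$ and $b^{11}$ are invertible. Hence $A-BM-B\partial_x$ is invertible on $L^2$ and on $L^2_\eta$. By \eqref{factor},
\[
(\partial_x-M)v=\tilde f:=(A-BM-B\partial_x)^{-1}f .
\]
Choose $\lambda_1$ so that $|M|\le\eta/2$. Integrating this ODE from $\pm\infty$ gives (i). It also gives $v=e^{Mx}c'+L^2_\eta$ on $x>0$ in case (ii). By \eqref{slow}, the incoming components of $c'$ must vanish, and $c'=0$ if $\lambda=0$. This proves (ii).

In case (iii), $v=G*\tilde f$ with
\[
G=\sum_J\sgn(a_J)1_{a_Jx>0}\,e^{Mx}P_J(\lambda).
\]
Here $G'=\delta_{x=0}+MG$, and $\|G\|_{L^\infty}+|\lambda|\|G\|_{L^2}\le C$ by \eqref{slow}. Since $A\tilde f=f+BM\tilde f+B\tilde f_x$, the difference $v-G*A^{-1}f$ is $O(\|f\|)$ in $L^2+L^\infty$.

Next, $|G*A^{-1}\Pin f|\le C\|\Pin f\|_{L^1}$. In $G*A^{-1}\Pout f$, the terms with $a_J<0$ contain the factor $P_J(\lambda)\Pout=O(\lambda)$, so they are $O(\|f\|)$ in $L^\infty$. The terms with $a_J>0$ are integrals over $[-1,x]$, so they are $O(\lx^{1/2}\|f\|)$. This proves (iii) for $s=0$, and $v_x=Mv+\tilde f$ gives the derivatives.
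\end{proof}

\subsection{Fredholm properties}

\begin{prop}\label{p:fred}
Let $s\ge3$, $0<\eta\le\min(\nu,\eta_0)$ and $\Re\lambda\ge0$.
\begin{itemize}
\item[(i)] For $\lambda\notin i\omega\Z$, the operator $\lambda+\cL:X^s_0\to Y^s_0$ is Fredholm of index $0$. For large $\Re\lambda$ it has an inverse, uniformly bounded on $Y^s_0$.
\item[(ii)] If $|\lambda|\le\lambda_1$, $v\in X^s_0$ and $(\lambda+\cL)v\in Y^s_\eta$, then $v\in X^s_\eta+E(\lambda)\cO$. If $\lambda=0$, then $v\in X^s_\eta$.
\item[(iii)] For $|\lambda|\le\lambda_1$, the operator $\lambda+\cL:X^s_\eta\to Y^s_\eta$ is Fredholm of index $-\no$. Thus
\[
\cT(\lambda):X^s_\eta\times\cO\to Y^s_\eta,\qquad\cT(\lambda)(v,c)=(\lambda+\cL)(v+E(\lambda)c),
\]
has index $0$. If $2\eta\le\nu$, it extends analytically to the disc $|\lambda|\le\lambda_1$.
\end{itemize}
In (i) and (iii), if $v\in X^3$ and $(\lambda+\cL)v\in Y^s$, then $v\in X^s$.
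\end{prop}

\begin{proof}
Applying the constant-coefficient estimates to $\chi_\pm v$, and then \eqref{tame}, gives
\[
\|v\|_{Y^s_{\eta'}}\le C\big(\|(\lambda+\cL)v\|_{Y^s_{\eta'}}+\|v\|_{Y^2_{\eta'-\nu}}\big),
\]
with $\eta'=0$ in case (i) and $\eta'=\eta$ in case (iii). The graph norm controls $\partial_\theta v$ in $Y^{s-2}_{\eta'}$, so the last term is compact, by the Aubin--Lions lemma. Hence $\lambda+\cL$ is semi-Fredholm, and its index is constant on each of the two connected sets of $\lambda$. For large $\Re\lambda$, the period map of $\partial_t+\lambda-L$ is a contraction of $H^s$, which gives the inverse. This proves (i).

In (ii) we have $(\lambda+\cL_\pm)(\chi_\pm v)\in Y^0_\eta$. By Lemma \ref{l:free}(ii), $\tilde v=v-E(\lambda)c\in Y^0_\eta$ for some $c$. The function $E(\lambda)c$ is bounded and solves the limiting equations for $|x|\ge1$, so $(\lambda+\cL)\tilde v\in Y^s_\eta$. Corollary \ref{c:tame} then gives $\tilde v\in X^s_\eta$.

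By (i) and the analytic Fredholm theorem, $\lambda+\cL$ is invertible on $Y^s_0$ for some small $\lambda>0$. For this $\lambda$, (ii) shows that $\cT(\lambda)$ is bijective, which determines the index in (iii). Analyticity follows from $|M_\pm|\le\eta/2$.

Finally, the kernel at level $s$ is contained in the kernel at level $3$. The cokernel at level $s$ maps onto the cokernel at level $3$, by density. The indices agree, so both maps are bijections. This is the last assertion.
\end{proof}

We shall border these operators by finitely many unknowns and equations:
\[
\cB(v,a)=\Big((\lambda+\cL)v+\sum_ia_if_i,\ \pi v\Big).
\]
Here $f_i\in\bigcap_sY^s_\eta$, and $\pi$ is bounded on $Y^0_0$ and of finite rank. Either $\eta=0$ and $\lambda$ is as in (i), or $\eta>0$ and $\lambda=0$.

\begin{lem}\label{l:pert}
Let $\cB$ be injective and of index $0$. Let $\cB'$ be the operator for nearby data, nearby $f_i\in Y^5_\eta$, and, if $\eta=0$, nearby $\lambda$ with $\Re\lambda\ge0$. Then $\cB'$ is bijective at every level $s\ge5$, and uniformly
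\begin{equation}\label{unif}
\|v\|_{Y^5_\eta}+|a|\le C\|\cB'(v,a)\|_{Y^5_\eta}.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta$ measure the change in the data. Invertibility of $\cB$ at level $3$ gives
\[
\|v\|_{Y^3_\eta}+|a|\le C\|\cB'(v,a)\|_{Y^3_\eta}+C\delta\big(\|v\|_{Y^5_\eta}+|a|\big).
\]
Estimate \eqref{tame}, applied to the perturbed operator with $s=5$, allows us to absorb the last term. This proves \eqref{unif}. By Proposition \ref{p:fred}, applied to the perturbed data, $\cB'$ has index $0$ at every level.
\end{proof}

\subsection{Local decay}

Now let $\bW$ be a spectrally stable periodic shock, and fix $0<\eta\le\min(\nu/2,\eta_0)$. Let $\phi_i$ be a basis of $\cK_\bW$. The $\phi_i(\theta)$ are independent for each $\theta$, since a periodic solution of $v_t=Lv$ that vanishes at one time vanishes identically. Let $\Pi(\theta)$ be the orthogonal projection of $L^2(\Omega)$ onto their span $\cK_\bW(\theta)$. On the whole line, $\Pin$ means $\Pin_\pm$ for $\pm x>0$.

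\begin{prop}\label{p:local}
If $z_t=(L-\Pi)z+f$ on $[0,T]$ and $z(0)=0$, then, with $C$ independent of $T$,
\[
\|z\|_{L^2_tH^3_{-\eta}}\le C\big(\|f\|_{L^2_tH^5}+\|\Pin f^\natural\|_{L^1_xL^2_t}\big).
\]
\end{prop}

\begin{proof}
(Injectivity.) The operator $\Pi$ is relatively compact, so $\cL_1=\cL+\Pi$ has the indices given in Proposition \ref{p:fred}. Suppose that $(\lambda+\cL_1)v=0$ with $\Re\lambda\ge0$, and write $\Pi v=\sum b_i(\theta)\phi_i$.

Suppose first that $\lambda\notin i\omega\Z$ and $v\in X^3_0$. Solve $(\lambda+\omega\partial_\theta)a_i=b_i$ on $\T$. Then $(\lambda+\cL)(v+\sum a_i\phi_i)=0$, so $v=-\sum a_i\phi_i$ by (S1). Suppose next that $\lambda=0$ and $v\in X^3_\eta+E\cO$. Solve $\omega\partial_\theta a_i=b_i-b_i^\natural$. Then $\cL(v+\sum a_i\phi_i)\in\cK_\bW$, so $v+\sum a_i\phi_i\in\cK_\bW$ by (S2). In both cases $v=\sum b_i\phi_i$. The equation becomes $(\lambda+1+\omega\partial_\theta)b_i=0$, and so $v=0$.

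(Resolvent bound.) It follows that $\lambda+\cL_1$ is invertible on $Y^3_0$ for $\Re\lambda\ge0$, $\lambda\notin i\omega\Z$. Also, the operator $\cT_1(\lambda)$ associated with $\cL_1$ is invertible at $\lambda=0$, and hence for small $\lambda$. We claim that
\begin{equation}\label{res}
\|(\lambda+\cL_1)^{-1}f\|_{Y^3_{-\eta}}\le C[f],\qquad[f]:=\|f\|_{Y^5_0}+\|\Pin f^\natural\|_{L^1},
\end{equation}
uniformly for $\Re\lambda>0$, $|\Im\lambda|\le\omega/2$. Only small $\lambda$ needs proof.

Put $v_\pm=(\lambda+\cL_\pm)^{-1}(\chi_\pm f)$. By Lemma \ref{l:free}(iii), $\|v_\pm\|_{Y^5_{-\eta}}\le C[f]$. Let $\tilde\chi_\pm(x)=\chi_\pm(x\pm2)$, which equals $1$ on the support of $\chi_\pm$. Since $2\eta\le\nu$, the error
\[
f'=f-(\lambda+\cL_1)\sum_\pm\tilde\chi_\pm v_\pm
\]
satisfies $\|f'\|_{Y^3_\eta}\le C[f]$. With $(v,c)=\cT_1(\lambda)^{-1}f'$, the resolvent applied to $f$ is $\sum\tilde\chi_\pm v_\pm+v+E(\lambda)c$. This gives \eqref{res}.

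(Return to the time variable.) Extend $f$ by zero outside $[0,T]$, and let $z$ be the corresponding solution on $\R$. With $t_k=(\theta+2\pi k)/\omega$, define the Floquet transform $\check f(\lambda,\theta)=\sum_ke^{-\lambda t_k}f(t_k)$. For large $\Re\lambda$ we have $\check z=(\lambda+\cL_1)^{-1}\check f$, and
\[
z(t)=\frac1{i\omega}\int_{\gamma-i\omega/2}^{\gamma+i\omega/2}e^{\lambda t}\,\check z(\lambda,\omega t)\,d\lambda .
\]
The integrand extends to an analytic, $i\omega$-periodic function on $\Re\lambda>0$, so we may take any $\gamma>0$. Now square \eqref{res} and integrate in $\Im\lambda$. Use Parseval's identity, after Minkowski's inequality in the $L^1$ term, and let $\gamma\to0$.
\end{proof}

\section{Bifurcation analysis}\label{s:bif}

\subsection{Lyapunov--Schmidt reduction}

Assume (D1)--(D2), with any $p$, and fix a small $\eta>0$. Let
\[
\cH=\{\Re(e^{i\theta}z):\ z\in\ker(L_0-i\omega_0)\}\cong\C^p .
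\]
By Proposition \ref{p:fred}(ii), $\cK\oplus\cH\subset\cX_\eta$. Let $\pi$ be the orthogonal projection of $L^2(\T\times\Omega)$ onto $\cK\oplus\cH$, and let $\cK'$ be the orthogonal complement of $\bar W^0_x$ in $\cK$. For $\bW=\bar W^\eps+Ec+v$, consider
\begin{equation}\label{ext}
\omega\bW_\theta-\sigma\bW_x-\cF(\eps,\bW)-\mu-\zeta=0,\qquad\pi v=\alpha+z .
\end{equation}
The unknowns are $(v,c,\sigma,\mu,\zeta)\in\cX_\eta\times\cO\times\R\times\cK'\times\cH$. The parameters are $(z,\alpha,\eps,\omega)\in\cH\times\cK\times\R^2$.

\begin{prop}\label{p:red}
For parameters near $(0,0,0,\omega_0)$, system \eqref{ext} has a locally unique small solution, which depends smoothly on them. If $\zeta=0$, then $\mu=0$, so that $\bW$ is a periodic shock. If in addition $\ell=n-\no$, then $c=0$ and $\sigma=0$.
\end{prop}

\begin{proof}
We use the Nash--Moser theorem in the following form \cite[II.3.1.1, III.1.1.1]. Suppose that a smooth tame map between tame Fr\'echet spaces has an invertible derivative at every point of an open set, and that the family of inverses is continuous and tame. Then the map is locally invertible, with smooth inverse.

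Let $\cY_\eta=\bigcap_sC^0(\T;H^s_\eta)$. Graded by $s$, the spaces $\cX_\eta$ and $\cY_\eta$ are tame, as one sees by multiplying by the weight and taking a Littlewood--Paley decomposition in $(x,y)$. Let $\Psi$ send $(v,c,\sigma,\mu,\zeta,\eps,\omega)$ to the two left sides of \eqref{ext} together with $(\eps,\omega)$. Since $\cF$ vanishes on constants, the first component lies in $\cY_\eta$. By Moser's inequalities, $\Psi$ is smooth tame.

Apart from the trivial variables $(\eps,\omega)$, the derivative $D\Psi$ is a bordered operator $\cB$ associated with the admissible function $\bW$. Its index is $0$ by Proposition \ref{p:fred}(iii). At the base point, its kernel is given by
\[
(\omega_0\partial_\theta-L_0)(v+Ec)=\sigma\bar W^0_x+\mu+\zeta,\qquad\pi v=0 .
\]
Expand in Fourier series in $\theta$. In mode $0$, (D1) gives $c=0$, $\sigma=0$, $\mu=0$. In modes $\pm1$, semisimplicity gives $\zeta=0$. The other modes vanish by (D2). So $v\in\cK\oplus\cH$, and $v=0$.

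By Lemma \ref{l:pert}, $D\Psi$ is therefore invertible at every level $s\geq5$, on one fixed neighborhood. Inserting \eqref{unif} in \eqref{tame} gives tame bounds for the inverse in $C^0(\T;H^s_\eta)$. The equation then gives tame bounds for its $\theta$-derivative. Continuity of the inverses follows from
\begin{equation}\label{resid}
\cB'^{-1}-\cB^{-1}=\cB'^{-1}(\cB-\cB')\cB^{-1}.
\end{equation}
This proves the first assertion.

If $\ell=1$, then $\cK'=0$. It remains to treat $\ell=n-\no$ and $\zeta=0$. Multiply \eqref{ext} by the Jacobian $U_W(\bW)$, average in $(\theta,y)$ and integrate in $x$. With $[\cdot]$ denoting the jump between the end states of $\bW$, this gives
\[
[F^1]-\sigma[U]-\int(U_W(\bW)\mu)^\natural\,dx=0 .
\]
When $c=0$ we have $[F^1]=0$, for every $\eps$. So the relation has the form
\[
\mathcal J(c,\sigma,\mu)=o(1)\,(|c|+|\sigma|+|\mu|),
\]
where $\mathcal J:\cO\times\R\times\cK'\to\R^n$ is its linearization at the base point. Apply the same integration to the linearized equation with an arbitrary right side. Since $\cB$ is onto, so is $\mathcal J$. Its domain has dimension $\no+\ell=n$, so $\mathcal J$ is invertible, and $(c,\sigma,\mu)=0$.
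\end{proof}

\subsection{Proof of the bifurcation theorem}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
We must solve $\zeta(z,\alpha,\eps,\omega)=0$. By uniqueness, the solution of \eqref{ext} is equivariant under translation in $\theta$, which acts on $\cH\cong\C^p$ by multiplication by $e^{i\vartheta}$. In particular, for $z=0$ the solution is steady and $\zeta=0$. For $z=0$ and $\alpha=0$ it is $\bar W^\eps$.

Put $L'=\partial_\eps L_\eps|_{\eps=0}$. Differentiating the eigenvalue equation in (D2), and using Proposition \ref{p:fred}(ii), we find
\begin{equation}\label{cross}
L'q-\gamma'(0)q-\tau'(0)\partial_\theta q\in(\omega_0\partial_\theta-L_0)\cX_\eta\qquad(q\in\cH).
\end{equation}
Differentiating \eqref{ext} in $z$, and then in $(\eps,\omega)$, now gives
\[
D_z\zeta(0,0,\eps,\omega)=i(\omega-\omega_0)-\eps\big(\gamma'(0)+i\tau'(0)\big)+O\big(\eps^2+|\omega-\omega_0|^2\big).
\]

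Let $p=1$. After a time translation, $z=r\phi$ with $r$ real. The function $\zeta/r$ is smooth, and it is even in $r$ by equivariance under $\theta\mapsto\theta+\pi$. At the base point its derivative in $(\eps,\omega)$ is an isomorphism $\R^2\to\C$, because $\gamma'(0)\ne0$. The implicit function theorem gives unique smooth solutions $\eps(r,\alpha)$, $\omega(r,\alpha)$, even in $r$. Equivariance shows that $c$ and $\sigma$ are even too. With Proposition \ref{p:red}, this proves (i), (ii) and the first part of (iii).

Finally let $\ell=1$. Under translation of $\bW$ in $x$, the $\cK$-component of $\pi v$ has derivative close to $\bar W^0_x\neq0$. So a small translation makes it vanish.
\end{proof}

\begin{rem}
Under (D3), uniqueness extends to $\omega$ in any compact subset of $(0,\infty)$, as in \cite{TZ2}. Indeed, the reduction applies at any base frequency $\omega_*$. If $\omega_0/\omega_*\notin\Z$, then $\cH=0$, and equivariance makes every small solution steady. If $\omega_0=m\omega_*$, it makes every small solution $2\pi/m$-periodic in $\theta$.
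\end{rem}

\begin{cor}\label{c:sym}
Let $p$ be arbitrary. Let $G$ be a compact group of maps $W\mapsto OW(x,\iota(y))$, with $O$ orthogonal and $\iota$ an isometry of $\T^{d-1}$, which commute with $\cF$ and fix $\bar W^\eps$. Let $\Sigma\subset G\times\T$ be a subgroup whose fixed space in $\cH$ is a complex line. Then there is a smooth branch of $\Sigma$-invariant periodic shocks tangent to this line, satisfying (i) and (ii) of Theorem \ref{t:hopf} with $\alpha=0$.
\end{cor}

\begin{proof}
By uniqueness, the solution of \eqref{ext} with $\alpha=0$ is $G\times\T$-equivariant. As in \cite{GS}, $\zeta$ maps the fixed space to itself, and the preceding proof applies there.
\end{proof}

In particular, let $d=2$, $G=O(2)$ and $p=2$, with critical modes $e^{\pm iky}$, $k\neq0$. The corollary then gives both transversely traveling and standing cellular waves.

\begin{cor}\label{c:steady}
Let $d=2$ and $G=O(2)$, and let the shock be of Lax type, with (D1) holding for functions of $x$ alone. Suppose that a real eigenvalue $\gamma(\eps)$, simple in each of the modes $e^{\pm iky}$ for some $k>0$ and smooth as in (D2), satisfies $\gamma(0)=0<\gamma'(0)$. Suppose that $L_0$ has no other eigenfunctions with $\Re\lambda\ge0$ apart from $\bar W^0_x$. Then a smooth branch of steady nonplanar shocks bifurcates, and Theorem \ref{t:exch} applies to it.
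\end{cor}

\begin{proof}
Following a remark in \cite{PYZ}, pass to a transversely moving frame, replacing $\cF$ by $\cF+\partial_y$. Then (D1)--(D3) hold with $p=1$ and $\omega_0=k$. By equivariance, $\bW^r$ depends only on $x$ and $\theta+ky$. In the original frame it is therefore a wave traveling in $y$ with speed $1-\omega/k$. Its reflection is such a wave with the same amplitude $r$ and the opposite speed. By uniqueness, the speed is zero.
\end{proof}

\subsection{The critical Floquet exponent}

\begin{prop}\label{p:floq}
Under the hypotheses of Theorem \ref{t:exch}, there is for small $r>0$ a real number
\[
\lambda_*=-\gamma'(0)\,r\eps'(r)\,(1+O(r))+O(r^3),
\]
where the last term is absent for Lax shocks, with the following properties. If $\lambda_*<0$, then $\bW^r$ is spectrally stable. If $\lambda_*>0$, then $\lambda+\cL$ fails to be invertible on $Y^3_0$, for $\Re\lambda>0$, exactly when $\lambda\in\lambda_*+i\omega\Z$.
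\end{prop}

\begin{proof}
Rename as $\nu$ the decay rate given by Theorem \ref{t:hopf}, and take $\eta\le\nu/2$. Multiplication by $e^{i\theta}$ shifts $\lambda$ by $i\omega$, so we may assume $|\Im\lambda|\le\omega/2$. Fix a small $\lambda_1$. By (D3), Proposition \ref{p:fred}(i) and Lemma \ref{l:pert}, $\lambda+\cL$ is invertible for $\Re\lambda\ge0$, $|\lambda|\ge\lambda_1$ and small $r$.

For $|\lambda|\le\lambda_1$ we study $\cT(\lambda)$. We parametrize the outgoing space of $\bW^r$ by that of $\bar W^0$, through the projections in the definition of $E(\lambda)$. With $\bW^r=\bar W^{\eps(r)}+Ec(r)+v(r)$, put
\[
\varphi_1=\bW^r_x,\qquad\varphi_2=r^{-1}\bW^r_\theta,\qquad\varphi_3=v'(r).
\]
Up to $O(r)$, these equal $\bar W^0_x$, $\partial_\theta q$ and $q:=\Re(e^{i\theta}\phi)$. By Lemma \ref{l:pert} and a Neumann series in $\lambda$, the problem
\[
\cT(\lambda)(\tilde v,\tilde c)+\sum_{i=1}^3m_i\varphi_i=f,\qquad\pi\tilde v=0,
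\]
is uniquely solvable. It defines functionals $m_i(f)$, analytic in $\lambda$ and uniformly bounded on $Y^5_\eta$. By \eqref{resid}, they differ from their values at $(\lambda,r)=(0,0)$ by $O(|\lambda|+r)\|f\|_{Y^7_\eta}$.

The vectors $\Phi_1=(\varphi_1,0)$, $\Phi_2=(\varphi_2,0)$, $\Phi_3=(\varphi_3,c'(r))$ span a complement of $\{\pi\tilde v=0\}$. So $\ker\cT(\lambda)$ is isomorphic to the kernel of the matrix $(m_i(\cT(\lambda)\Phi_j))$. For $j=1,2$ we have $\cT(\lambda)\Phi_j=\lambda\varphi_j$. The matrix is therefore triangular, with diagonal $(\lambda,\lambda,\Delta(\lambda))$, where $\Delta=m_3(\cT\Phi_3)$.

Differentiating the equation for $\bW^r$ in $r$ gives
\[
\cL(\varphi_3+Ec')=\sigma'\varphi_1-r\omega'\varphi_2+\eps'h,\qquad h=\partial_\eps\big(\cF(\eps,\bar W^\eps+Ec+v)+\sigma\bar W^\eps_x\big),
\]
where $c,v,\sigma$ are held fixed in the definition of $h$. Since $\cF(\eps,\bar W^\eps)\equiv0$ and $\eps,c,\sigma=O(r^2)$, we have $h=rL'q+O(r^2)$. By \eqref{cross},
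\[
m_3(h)=r\big(\gamma'(0)+O(|\lambda|+r)\big).
\]
Moreover $c'=O(r)$, and the end states have moved by $O(r^2)$. Hence
\[
\cT(\lambda)\Phi_3=\lambda\varphi_3+\cL(\varphi_3+Ec')+O(r|\lambda|+r^3),
\]
with no error in the Lax case, where $c=0$. Altogether,
\[
\Delta(\lambda)=\lambda+\gamma'(0)r\eps'(r)+O\big(r|\lambda|+r^2|\eps'(r)|\big)+O(r^3),
\]
and the last term is absent in the Lax case. By Rouch\'e's theorem, $\Delta$ has exactly one zero $\lambda_*$ in the disc. It is real by conjugation symmetry, and it has the stated expansion.

For $\Re\lambda\ge0$ and $\lambda\ne0$, Proposition \ref{p:fred}(ii) and \eqref{slow} identify $\ker\cT(\lambda)$ with the kernel of $\lambda+\cL$ on $X^5_0$. This gives the assertion for $\lambda_*>0$, and (S1) for $\lambda_*<0$.

If $\lambda_*<0$, then $\Delta(0)\ne0$, so $\ker\cT(0)$ is spanned by $\Phi_1,\Phi_2$. In particular $\cK_{\bW^r}$ is spanned by $\varphi_1,\varphi_2$. Suppose that $\cT(0)\Phi=b_1\varphi_1+b_2\varphi_2$. Applying $m_3$ shows that $\Phi$ has no $\Phi_3$-component. Applying $m_1$ and $m_2$ then gives $b_1=b_2=0$. With Proposition \ref{p:fred}(ii), this is (S2).
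\end{proof}

\section{Nonlinear energy estimates and stability}\label{s:nl}

\subsection{Modulation and higher derivatives}

Assume the hypotheses of Theorem \ref{t:stab}, and take $\eta$ and $\Pi$ as in Proposition \ref{p:local}. Write $\partial_0=\partial_t$, and choose a basis of $\cK_\bW$ among the $\partial_j\bW$, $0\le j\le d$. Set $\psi_j=0$ for the other indices. Define the remaining phases by the ODE
\[
\sum_j\dot\psi_j\,\partial_j\bW=-\Pi v,\qquad\psi(0)=0,
\]
with $v$ given by \eqref{vdef}. Then $|\dot\psi|\le C\|v\|_{L^2_{-\eta}}$, and
\begin{equation}\label{veq}
\begin{aligned}
v_t&=\cF(\bW+v)-\cF(\bW)+\dot\psi_0\cF(\bW+v)+\sum_{j\ge1}\dot\psi_j\partial_j(\bW+v)\\
&=:(L-\Pi)v+\mathcal Q .
\end{aligned}
\end{equation}
The solution continues as long as $\|v\|_{H^s}$ stays small. On an interval $[0,T]$ of existence, set $\cN_0=\|v_0\|_{H^s}$ and
\[
\cN^2=\sup_{[0,T]}\|v\|_{H^s}^2+\int_0^T\big(\|\nabla v\|_{H^{s-1}}^2+\|v\|^2_{L^2_{-\eta}}\big)dt,\qquad\cM=\|v\|_{L^2_tH^3_{-\eta}}\le C\cN .
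\]
We assume that $\cN$ is small. All constants below are independent of $T$. Each term of $\mathcal Q$ is at least quadratic, and contains either a derivative of $v$ or a factor $O(\rho)$. Therefore
\begin{equation}\label{Qbd}
\|\mathcal Q\|_{L^2_tH^5}\le C\cN^2 .
\end{equation}

\begin{lem}\label{l:high}
While $\|v\|_{H^s}$ is small, there is $\cE_s\sim\|\nabla v\|^2_{H^{s-1}}$ with
\[
\tfrac d{dt}\cE_s+\kappa\cE_s\le C\big(\|\nabla v\|^2+\|v\|^2_{L^2_{-\eta}}\big).
\]
The same holds for any periodic shock if we take $\psi\equiv0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:damp} with $V=\bW+v$ and $w=1$ to the family $\partial^\beta v$, $1\le|\beta|\le s-1$. The linear terms outside $\cP\partial^\beta v$ have coefficients $O(\rho)$. Those in which $v$ is differentiated go into $h$. The others, and the terms linear in $\dot\psi$, contribute $C\|v\|_{H^1_{-\eta}}$ to $f$. By Moser's commutator estimates, the nonlinear terms contribute at most $C\|v\|_{H^s}(\|\nabla v\|_{H^{s-1}}+\|v\|_{L^2_{-\eta}})$ to the $H^1\times L^2$ norm of $f$. Conclude by smallness and interpolation.
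\end{proof}

\subsection{Interaction estimates}

We work on $x\ge-1$, with the notation of Section \ref{s:free}; the other side is symmetric. Let $u=v^\natural$ be the average in $y$, and put $u_J=P_Ju$ and $Q(u,u')=(dA^1(\bW_+)u)u'$.

\begin{lem}\label{l:mean}
On $x\ge-1$,
\begin{equation}\label{ueq}
u_t+Au_x-Bu_{xx}+Q(u,u_x)=f^1+\partial_xf^2+f^3,
\end{equation}
where
\[
\|f^1\|_{L^1_tL^2}+\|f^1\|_{L^2_tL^2}+\|f^2\|_{L^2_tH^1}\le C\cN^2,\qquad\|f^3\|_{L^2_tL^2_\eta}\le C\cM .
\]
Moreover, there are cubic polynomials $C_J(u)=O(|u_J|^2|u|)$ such that
\begin{equation}\label{null}
2u_J\cdot Q(u,u_x)=\partial_xC_J(u)+O\Big(|u_x|\sum_{K\ne J}|u_J||u_K|\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{veq},
\[
v_t=\cF(\bW_++v)+|\dot\psi|\,O(|\nabla v|+|\nabla^2v|)+\rho\,O(|\dot\psi|+|v|+|\nabla v|+|\nabla^2v|).
\]
The last term gives $f^3$, and the middle term goes into $f^1$. So does the term $g(\nabla v,\nabla v)$ of $\cF$. So does the error made in replacing $v$ by $u$ in the coefficients $A^j$ and $B^{jk}$, since $\|v-u\|\le C\|\nabla v\|$. The average of what remains is
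\[
-A^1(\bW_++u)u_x+B^{11}(\bW_++u)u_{xx}.
\]
Take $f^2=(B^{11}(\bW_++u)-B)u_x$. The leftover terms are $O(|u_x|^2+|u|^2|u_x|)$. They go into $f^1$, because $\|u\|_{L^\infty}^2\le C\|u\|\|u_x\|$.

For \eqref{null}, expand into terms $u_J\cdot Q(u_K,\partial_xu_{K'})$. Those with $K\ne J$ are already of the form of the error. Those with $K=J\ne K'$ are of that form after subtracting $\partial_x(u_J\cdot Q(u_J,u_{K'}))$.

There remains $K=K'=J$. By (H2), we may differentiate $P_J(W)(A^1(W)-a_J(W))=0$. This gives
\[
P_JQ(e,e')=(da_J\cdot e)\,e'\qquad\text{for $e,e'$ in the range of $P_J$.}
\]
If $a_J$ is simple, the term is therefore $\frac13\partial_x((da_J\cdot u_J)|u_J|^2)$. If $a_J$ is multiple, it vanishes, by Boillat's classical observation that such fields are linearly degenerate. Indeed, in conservative variables the same identity reads $P_Jd^2F^1(e,e')=(da_J\cdot e)e'$, and symmetry in $(e,e')$ forces $da_J\cdot e=0$.
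\end{proof}

Define
\[
e_J=\chi_+^2|u_J|^2,\qquad\cI^2=\sum_{J\ne K}\int_0^T\!\!\int e_Je_K\,dx\,dt .
\]

\begin{prop}\label{p:inter}
We have $\cI\le C\cN^2$, and
\begin{equation}\label{trace}
\sup_{x_0\in\R}\int_0^T\!\!\int_{\{x_0<x<x_0+1\}}|v|^2\le C\cN^2 .
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{ueq} by $2\chi_+^2u_J$ and use \eqref{null}. This gives the balance law
\begin{equation}\label{bal}
\partial_te_J+\partial_x(a_Je_J+j_J)=k_J,\qquad j_J=\chi_+^2\big(C_J(u)-2u_J\cdot(Bu_x+f^2)\big).
\end{equation}
The source $k_J$ consists of the error in \eqref{null}, the terms $-2\partial_xu_J\cdot(Bu_x+f^2)$ and $2u_J\cdot(f^1+f^3)$, all multiplied by $\chi_+^2$, and terms supported in $|x|\le1$. Hence
\[
\|k_J\|_{L^1_{t,x}}\le C(\cN^2+\cN\cI).
\]

For $J\ne K$, \eqref{bal} gives
\begin{align*}
\frac d{dt}\iint_{x<x'}e_J(x)e_K(x')={}&(a_K-a_J)\int e_Je_K+\int(e_Jj_K-j_Je_K)\\
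&+O(\cN^2)\big(\|k_J\|_{L^1}+\|k_K\|_{L^1}\big).
\end{align*}
The double integral is $O(\cN^4)$, and
\[
|j_J|e_K\le C\cN\big(e_Je_K+(e_Je_K)^{1/2}(|u_x|+|f^2|)\big).
\]
Since $a_J\ne a_K$, integration in time yields
\[
\cI^2\le C(\cN^4+\cN^2\cI+\cN\cI^2).
\]
As $\cI$ is finite and $\cN$ is small, $\cI\le C\cN^2$.

Next multiply \eqref{bal} by a bounded nondecreasing function whose derivative is the indicator function of $[x_0,x_0+1]$, and integrate. We have $a_J\ne0$ and
\[
|j_J|\le\tfrac12|a_J|e_J+C(|u_x|^2+|f^2|^2).
\]
This bounds the integral of $e_J$ over the strip by $C\cN^2$. Together with the symmetric estimate and $\|v-u\|\le C\|\nabla v\|$, it proves \eqref{trace}.
\end{proof}

\subsection{Energy and incoming flux}

The next result bounds everything by the local norm $\cM$, and shows that little energy comes in from large distances.

\begin{prop}\label{p:flux}
With $C$ independent of $R\ge1$,
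\begin{gather}
\cN\le C(\cN_0+\cM),\label{NM}\\
\frac1R\int_0^T\!\!\int_{2R<|x|<3R}|\Pin u|^2\le C\big(\cN_0^2+R^{-1/2}\cN^2+\cN^3\big).\label{flux}
\end{gather}
\end{prop}

\begin{proof}
Let $\chi_1$ be smooth and nondecreasing, equal to $0$ for $x\le1$ and to $1$ for $x\ge4$, with $\chi_1\chi_1'>0$ on $[2,3]$. We treat two cases together:
\[
\chi=\chi_+,\quad\Lambda=\cM;\qquad\text{and}\qquad\chi=\chi_1(x/R),\quad\Lambda=R^{-1/2}\cN .
\]
The function $z=\chi u$ solves $z_t+Az_x-Bz_{xx}=f$ on $\R$, where
\[
f=\chi'Au-B(2\chi'u_x+\chi''u)+\chi\big(f^1+\partial_xf^2+f^3-Q(u,u_x)\big).
\]
By Lemma \ref{l:mean} and \eqref{trace}, $\|\chi'u\|_{L^2_tL^2}\le C\Lambda$ and $\|f\|_{L^2_tL^2}\le C(\Lambda+\cN^2)$. Moreover, for $t\le T$,
\begin{equation}\label{pair}
\int_0^t\langle P_Jz,f\rangle=a_J\int_0^t\!\!\int\chi\chi'|u_J|^2+O(\Lambda\cN+\cN^3).
\end{equation}
Indeed, the terms with $\chi'u_x$, $\chi''u$ and $f^3$ are $O(\Lambda\cN)$. The term with $f^1$ is $O(\cN^3)$, and so is the term with $f^2$ after integration by parts. By \eqref{null}, the term with $Q$ is at most $C\iint|\chi'||u|^3+C\cI\cN$, which is $O(\cN^3)$ by Proposition \ref{p:inter}.

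We now decouple the families exactly at low frequency. For $|\xi|\le2\xi_0$, with $\xi_0$ small, there is a matrix $S(\xi)=I+O(\xi)$ with
\[
S(A-i\xi B)S^{-1}=\bigoplus_J\big(a_J-i\xi B_J+O(\xi^2)\big).
\]
Let $\varphi$ be a smooth cutoff supported in this interval and equal to $1$ for $|\xi|\le\xi_0$. Put $S_J=\varphi P_JS$ and $y_J=S_J(D)z$. Since $\Re B_J>0$, and $|S_J^*S_J-P_J|\le C|\xi|$ on all of $\R$,
\[
\tfrac d{dt}\|y_J\|^2+\kappa\|\partial_xy_J\|^2\le2\langle P_Jz,f\rangle+C\|z_x\|\|f\|.
\]
Integrating, and using \eqref{pair} and $\|z_x\|_{L^2_tL^2}\le C\cN$, we obtain
\begin{equation}\label{low}
\|y_J(t)\|^2+\kappa\int_0^t\|\partial_xy_J\|^2-2a_J\int_0^t\!\!\int\chi\chi'|u_J|^2\le C(\cN_0^2+\Lambda\cN+\cN^3).
\end{equation}
In the second case, for $a_J<0$, this is \eqref{flux}.

In the first case, the third term of \eqref{low} is $O(\cM^2)$. So \eqref{low} controls the part of $\chi_+v$ with frequencies $|\xi|\le\xi_0$; these have zero transverse frequency if $\xi_0$ is small. For the other frequencies, use the exponential decay \eqref{symb} and
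\[
\|(\partial_t-L_+)(\chi_+v)\|_{L^2_tH^1}\le C(\cM+\cN^2).
\]
Adding the estimate for $\chi_-v$, we get
\[
\sup_{[0,T]}\|v\|^2+\int_0^T\|\nabla v\|^2\le C(\cN_0^2+\cM\cN+\cN^3).
\]
By Lemma \ref{l:high}, the same bound holds for $\cN^2$. This gives \eqref{NM}.
\end{proof}

\subsection{Proof of the stability theorems}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Let $\chi(x)=\chi_0(x/R)$, where $\chi_0$ is smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. We apply Proposition \ref{p:local} to $z=\chi v-e^{-t}\chi v_0$. The source is
\[
f=[\chi,L]v-[\chi,\Pi]v+\chi\mathcal Q+e^{-t}(1+L-\Pi)(\chi v_0).
\]
We estimate the four terms in the norm on the right side of that proposition.

The last term is at most $C_R\cN_0$. The third is at most $CR^{1/2}\cN^2$, by \eqref{Qbd}. The second equals $(1-\chi)\Pi v-\Pi((1-\chi)v)$, and is $O(e^{-\kappa R}\cN)$. The first is supported in $2R\le|x|\le3R$, where it equals
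\[
\chi'A^1(\bW_\pm)v+O\big(R^{-1}|\nabla v|+R^{-2}|v|\big).
\]
By \eqref{trace}, its $L^2_tH^5$ norm is $O(R^{-1/2}\cN)$, and so is the $L^1_xL^2_t$ norm of the average of the $O(\cdot)$ part. Finally, by Cauchy--Schwarz and \eqref{flux},
\[
\|\chi'\Pin u\|_{L^1_xL^2_t}\le C\big(\cN_0+R^{-1/4}\cN+\cN^{3/2}\big).
\]

Also, by \eqref{trace}, $(1-\chi)v$ is $O(e^{-\eta R}\cN)$ in $L^2_tH^3_{-\eta}$. Altogether,
\[
\cM\le C_R(\cN_0+\cN^{3/2})+CR^{-1/4}\cN .
\]
Insert this in \eqref{NM} and fix $R$ large. We get $\cN\le C(\cN_0+\cN^{3/2})$. By continuity in $T$, for small $\cN_0$ the solution is global and $\cN\le C\cN_0$. This is the stated estimate.

The functions $\|\nabla v\|^2$ and $\|v\|^2_{L^2_{-\eta}}$ are integrable and Lipschitz in $t$, so they tend to zero. Hence $\dot\psi\to0$. Interpolation with the $H^s$ bound gives $\|v\|_{L^\infty}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exch}]
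Under either hypothesis, Proposition \ref{p:floq} shows that $\lambda_*$ and $\eps'(r)$ have opposite signs. This proves (i).

For (ii), write $\bW=\bW^r$, and let $\varphi\ne0$ be a real solution of $(\lambda_*+\cL)\varphi=0$. Take $\psi\equiv0$ and $v_0=\iota\varphi(0)$, with $\iota>0$ arbitrarily small. Put $a(t)=\iota e^{\lambda_*t}$. Let $C_1$ be large, and let $\delta\le C_1^{-2}$ be small. We work on the maximal interval where $a\le\delta$ and $\|v\|_{H^s}\le C_1a$.

The difference $z=v-a\varphi(\omega t)$ solves $z_t=Lz+f$, $z(0)=0$, with $\|f\|_{H^3}\le CC_1^2a^2$. The resolvent $(\lambda+\cL)^{-1}$ is bounded on $Y^3_0$ for $\Re\lambda\ge\gamma:=3\lambda_*/2$. As in Proposition \ref{p:local}, the Floquet transform bounds $e^{-\gamma t}z$ by $e^{-\gamma t}f$ in $L^2(0,t;H^3)$. Well-posedness on unit time intervals then gives
\[
\|z(t)\|\le CC_1^2a(t)^2 .
\]
Thus $\|v\|\le Ca$, and Lemma \ref{l:high} gives $\|v\|_{H^s}\le C_2a$ with $C_2$ independent of $C_1$. Choose $C_1=2C_2$. The interval then extends to the time $t$ at which $a=\delta$, and there
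\[
v(t)=\delta\varphi(\omega t)+O(\delta^2)\quad\text{in }L^2 .
\]

The translates of $\bW$ form an orbit of the group $\T\times\Omega$. The orbit map is proper because $\bW_-\ne\bW_+$. So the orbit is an embedded submanifold of $\bW(0)+L^2$, with tangent space $\cK_\bW(\theta)$ at $\bW(\theta)$. For no $\theta$ does $\varphi(\theta)$ lie in $\cK_\bW(\theta)$, since otherwise the growing solution $e^{\lambda_*t}\varphi(\omega t)$ would be periodic. By compactness in $\theta$, the distance from $W(t)$ to the orbit is at least $\kappa\delta-C\delta^2$. For small $\delta$ this is positive and independent of $\iota$.
\end{proof}

\section{Physical applications}\label{s:app}

We work in Eulerian coordinates, in the frame of the shock, and assume that a smooth family of profiles (H4) is given.

\medskip
1. (Gas dynamics.) For the compressible Navier--Stokes equations with positive viscosity and heat conduction, take $W_1=\varrho$, the density, and $W_2=(u,T)$, the velocity and temperature. Let $p$ and $e$ be the pressure and internal energy. Assume that $e_T>0$, and that $p_\varrho>0$ at the end states.

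Then (A1)--(A3) hold with $A^0=\diag(a^0,\varrho I,\varrho e_T/T)$, where $a^0$ is any positive function equal to $p_\varrho/\varrho$ near the end states. The hyperbolic block is the scalar $A^1_{11}=u_1$. Since $\varrho u_1$ is constant along the profile, (H1) says that the mass flux is nonzero. The eigenvalues of $A^1$ are $u_1$, of constant multiplicity, and the two simple acoustic speeds. So (H2) holds if neither end state is sonic. Near the end states the system is symmetric, and a pure density perturbation is not an eigenvector of $\sum\xi_jA^j$. This gives (H3) by \cite{SK}.

Equations of state of van der Waals type are allowed, as is the isentropic system. Reflection symmetry in $y$ leads to the situation of Corollary \ref{c:sym}.

\medskip
2. (Magnetohydrodynamics.) Let $h$ be the magnetic field, $\mathbb S$ the viscous stress, $\kappa_T>0$ the heat conductivity, and $\mu_m>0$ the constant magnetic diffusivity. Following the $\beta$-model of \cite{BMZ}, and with $\mathsf E=\varrho e+\frac12\varrho|u|^2$, we write
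\begin{align*}
&\varrho_t+\dv(\varrho u)=0,\\
&(\varrho u)_t+\dv(\varrho u\otimes u-h\otimes h)+\nabla(p+\tfrac12|h|^2)=\dv\mathbb S,\\
&h_t+\dv(h\otimes u-u\otimes h)+\beta e_1\dv h=\mu_m\Delta h,\\
&(\mathsf E+\tfrac12|h|^2)_t+\dv\big((\mathsf E+p+|h|^2)u-(u\cdot h)h\big)\\
&\qquad=\dv\big(\mathbb Su+\kappa_T\nabla T+\mu_m(\tfrac12\nabla|h|^2-h\cdot\nabla h+h\dv h)\big).
\end{align*}
When $\dv h=0$, these are the physical equations. In general,
\[
(\partial_t+\beta\partial_x-\mu_m\Delta)\dv h=0 .
\]
So the constraint is preserved by the flow. By an $L^2$ estimate, it also holds automatically for every periodic shock, and for every eigenfunction with $\Re\lambda\ge0$.

With $W_2=(u,T,h)$, the matrices $b^{jk}$ are block diagonal, and the density is coupled to $W_2$ exactly as in gas dynamics. So (A1)--(A3) and (H1) hold as before. For (H3), note that the subspace $\xi\cdot\hat h=0$ is invariant under the symbol. On it, the symbol agrees with that of the symmetric form of the MHD equations, to which \cite{SK} applies as above. On the quotient, the eigenvalue is $-i\beta\xi_1-\mu_m|\xi|^2$.

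The eigenvalues of $A^1$ are the MHD characteristic speeds and the constant $\beta$, which we take large. So (H2) holds whenever the MHD speeds are nonzero and of constant multiplicity near the end states. The isentropic case is the same.

In particular, consider the spectral crossing observed numerically in \cite{BMZ} for slow parallel shocks. Whenever it holds in the form assumed in Corollary \ref{c:steady}, it gives corrugated shocks of the physical equations, and these are nonlinearly stable if the branch is supercritical.

\appendix
\section{The Lagrangian structure}\label{s:L}

We justify Remark \ref{r:L}. Hypotheses (A3) and (H1) were used only for the invertibility of $A_{11}$ and in the proof of Lemma \ref{l:damp}, including its constant-coefficient form \eqref{symb}. Assume (L) instead, drop the superscripts, and diagonalize $A_{11}=\bigoplus_Ja^*_JI$.

At a constant state put $D=A_{12}b^{-1}A_{21}$. As $|\xi|\to\infty$, the eigenvalues in (H3) with bounded real part are $-i\xi a_J^*-\lambda+o(1)$, where $\lambda$ runs over the eigenvalues of the diagonal blocks $D_{JJ}$. So (H3) gives symmetric positive definite matrices $S_J^\pm$ with $\Re(S_J^\pm D^\pm_{JJ})>0$ at the end states. This expansion, the expansion at $\xi=0$ and compactness also show that (H3) at the end states, as assumed in \cite{TZ2}, persists nearby.

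The first row now has constant coefficients. So in Corollary \ref{c:tame} and Lemma \ref{l:high} we have $h_1=0$, and
\[
h_2=G\,\partial_xz_1+O(|z|+|\partial_xz_2|),
\]
where the matrix $G$ comes from $g$ and satisfies $|G|+|\nabla_{t,x}G|\le\Gamma\rho$. It suffices to prove Lemma \ref{l:damp} for such $h$. A change of time removes the factor $1+\dot\psi_0$, up to an error $O(\delta|\partial_xz_1|)$ in $h_2$ that is absorbed at the end. The term $\dot\psi_1\partial_x$ only shifts all speeds by the same small amount.

Replace $z$ and $f$ by $wz$ and $wf$, and put
\[
\tilde A=A_{21}-G,\qquad D=A_{12}b^{-1}\tilde A,\qquad\mathsf p=\partial_xz_1,\qquad\mathsf q=b\,\partial_xz_2-\tilde Az_1 .
\]
Then $\partial_tz_2=\mathsf q_x+f_2+O(|z|+|\mathsf q|)$, and
\begin{align*}
\mathsf q_t&=b\,\partial_x\partial_tz_2+O(|z|+|\mathsf p|+|\mathsf q|+|f_1|),\\
\mathsf p_t+A_{11}\mathsf p_x+\Big(D-\frac{w'}wA_{11}\Big)\mathsf p&=\partial_xf_1+O(|z|+|\mathsf q|+|\mathsf q_x|).
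\end{align*}
Let $\cR=C(\|z\|^2+\|\mathsf q\|^2+\|f_1\|_{H^1}^2+\|f_2\|^2)$. By (A2),
\begin{equation}\label{qen}
\tfrac d{dt}\langle A^0_{22}\mathsf q,\mathsf q\rangle+\kappa\|\mathsf q_x\|^2\le C\|\mathsf p\|\|\mathsf q\|+\cR .
\end{equation}

Next set
\[
S=\bigoplus_J\exp\Big(-\sgn(a^*_J)K\int_0^x\rho\Big)\,(\chi_-S_J^-+\chi_+S_J^+).
\]
Choose a skew-symmetric $\mathsf K(t,x)$ so that $SD+D^TS+[\mathsf K,A_{11}]$ is block diagonal. This is possible, with $\mathsf K$ Lipschitz, because the $a_J^*$ are distinct. In the time derivative of $\langle S\mathsf p,\mathsf p\rangle+\Re\langle\mathsf Kz_1,\mathsf p\rangle$, the part quadratic in $\mathsf p$ is then block diagonal. For $\pm x>0$, its $J$th block is bounded above by the exponential factor times
\[
-\kappa K\rho-2\Re(S_J^\pm D_{JJ}^\pm)+C_\Gamma\rho+C(\eta_0+\delta).
\]
So for small $\eta_0$, independent of $\Gamma$, and large $K$,
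\[
\tfrac d{dt}\big(\langle S\mathsf p,\mathsf p\rangle+\Re\langle\mathsf Kz_1,\mathsf p\rangle\big)+\kappa\|\mathsf p\|^2\le C\|\mathsf q_x\|^2+\cR .
\]
Add large multiples of \eqref{qen} and of $\frac d{dt}\|z\|^2$. Finally, absorb $\|\mathsf q\|^2$ by interpolation, using $\|\partial_x^2z_2\|\le C(\|\mathsf q_x\|+\|\mathsf p\|+\|z\|)$. This proves Lemma \ref{l:damp} under (L).

\end{document}
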